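# Elliptic measure for $t$-independent degenerate operators without the Kato square root estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann, Le and Morris proved that a real, non-symmetric, $t$-independent elliptic operator with $A_2$ degeneracy has elliptic measure in $A_\infty$, so that its Dirichlet problem is solvable in a weighted $L^p$ space. We give a short proof of this theorem, and of their Carleson measure estimate, using only classical elliptic theory. A telescoping argument shows that the operator has an approximate effective flux on most cubes. This yields an approximate adjoint solution that plays the role of the height $t$. Each of the two main estimates then follows from one integration by parts.

## 1. Introduction

Let $n\ge1$, $d=n+1$, $X=(x,t)\in\mathbb R^n\times\mathbb R$ and $e=(0,\dots,0,1)$. Let $\mu$ be an $A_2$ weight on $\mathbb R^n$. Let $A=A(x)$ be a real measurable $d\times d$ matrix, not necessarily symmetric, with
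$$A(x)\xi\cdot\xi\ge\lambda\mu(x)|\xi|^2,\qquad |A(x)\xi\cdot\zeta|\le\Lambda\mu(x)|\xi||\zeta| .$$
We regard $A$ and $\mu$ as $t$-independent functions on $\mathbb R^d$. A *solution* is a weak solution $u\in W^{1,2}_{\mu,\mathrm{loc}}$ of $\operatorname{div}A\nabla u=0$. An *adjoint solution* is defined in the same way with $A^T$.

Let $\omega^X$ be the elliptic measure of $\mathbb R^d_+$, and let $N_*u(x)=\sup_{|y-x|<t}|u(y,t)|$. For a cube $Q\subset\mathbb R^n$ with centre $x_Q$ and side $\ell(Q)$, put $X_Q=(x_Q,\ell(Q))$. Unless stated otherwise, constants depend only on $n,\lambda,\Lambda,[\mu]_{A_2}$.

**Theorem.** There are $C<\infty$ and $\theta\in(0,1)$ with the following properties.

**(a)** For all cubes $Q\subset Q_0$ and Borel sets $E\subset Q$,
$$\omega^{X_{Q_0}}(E)\le C\Big(\frac{\mu(E)}{\mu(Q)}\Big)^{\theta}\omega^{X_{Q_0}}(Q).$$

**(b)** If $1/\theta<p<\infty$ and $\varphi\in L^p_\mu(\mathbb R^n)$, then $u(X)=\int\varphi\,d\omega^X$ is a solution in $\mathbb R^d_+$ with $\|N_*u\|_{L^p_\mu}\le C_p\|\varphi\|_{L^p_\mu}$. It converges to $\varphi$ non-tangentially almost everywhere, and $u(\cdot,t)\to\varphi$ in $L^p_\mu$ as $t\to0$.

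**(c)** Every bounded solution $u$ in $\mathbb R^d_+$ satisfies, for all cubes $Q$,
$$\int_0^{\ell(Q)}\!\!\int_Q|\nabla u|^2\,t\,d\mu\,dt\le C\|u\|_\infty^2\,\mu(Q).$$

These statements contain Theorems 1.2 and 1.3 of Hofmann, Le and Morris [HLM].

### Previous proofs

For $\mu=1$, the symmetric case is due to Jerison and Kenig [JK]. The non-symmetric case is due to Kenig, Koch, Pipher and Toro [KKoPT] for $n=1$, and to Hofmann, Kenig, Mayboroda and Pipher [HKMP] in general. The weighted proof in [HLM] uses:

- the weighted version [CR] of the solution of the Kato problem [AHLMT];
- two Hodge decompositions, Gaussian heat kernel bounds and semigroup maximal estimates;
- a change of variables on sawtooth domains and a John–Nirenberg lemma for Carleson measures;
- the good $\epsilon$-cover argument of Kenig, Kirchheim, Pipher and Toro [KKiPT], to pass from (c) to (a).

The simplest earlier proof I know is that of Auscher, Egert and Nyström [AEN], for $\mu=1$. It removes the change of variables, but keeps the Kato estimate, the Hodge decompositions, the sawtooth cutoffs and the passage from (c) to (a). General equivalences between statements of the types (a), (b) and (c) are proved in [CY].

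### What is new

The contribution of this paper is the proof. It uses none of the tools listed above, and no functional calculus or $T(b)$ argument. It has three steps.

1. To each cube we attach an effective flux and an error. One bounded function of the cube telescopes over scales. It shows that the errors, and the oscillations of the flux, are square summable (Sections 3 and 4).
2. Solving a Dirichlet problem in each Whitney cube gives a positive approximate adjoint solution $w$ (Section 5).
3. Testing the equation for the Green function $G$ with $w/G$ bounds the logarithm of the Poisson kernel, which gives (a) directly. Testing the equation for $u$ with $wu$ gives (c) (Section 6).

### Borrowed ideas

The subadditive quantity $J$ below, and its control through Caccioppoli's inequality, come from the quantitative homogenization theory of Armstrong, Smart, Kuusi and Mourrat [AS, AKM]; see [AK] for non-symmetric coefficients. Here the familiar device of averaging over translates of the dyadic grid replaces stationarity, and no mixing assumption is needed.

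The treatment of the effective flux in Section 5 follows the integration by parts of Kenig and Pipher [KP]. The usefulness of an adjoint solution comparable to $t$ is noted in [HKMP], and such a solution is constructed for periodic parabolic operators in [N]. The logarithm of the ratio of a Green function to a distance function is studied by Feneuil, Li and Mayboroda [FLM]. No result from these papers is assumed.

## 2. Notation and classical facts

Cubes have sides parallel to the axes. Cubes $P,Q,R\subset\mathbb R^n$ have the form $y+[0,\ell)^n$, and we call $y$ the corner. We will see that $\omega^X$ does not charge Lebesgue null sets, so this convention does not affect the Theorem. Cubes $U,V,W\subset\mathbb R^d$ are open, and their subdivisions are understood up to null sets. The Whitney cube above $Q$ is
$$W_Q=\operatorname{int}Q\times(\ell(Q),2\ell(Q)).$$

Unmarked integrals are with respect to Lebesgue measure, and $(F)_W$ is the Lebesgue mean of $F$ over $W$. Put
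$$m_W=(\mu)_W,\qquad \langle F,F'\rangle_W=\tfrac12\big((A+A^T)F\cdot F'\big)_W,\qquad \|F\|_W^2=\langle F,F\rangle_W .$$
Then $\|F\|_W^2\approx(\mu|F|^2)_W$. Cauchy–Schwarz and the $A_2$ condition give
$$(|F|)_W\lesssim m_W^{-1/2}\|F\|_W,\qquad (\mu|F|)_W\lesssim m_W^{1/2}\|F\|_W. \tag{2.1}$$
We write $H=W^{1,2}_\mu$, and $H_0$ for the closure of $C_c^\infty$ in $H$. On bounded sets, $H$ embeds in $W^{1,1}$.

We use the following classical facts.

**(F1) Weights** [S, Chapters I and V]. The measure $\mu$ is doubling, and $(|E|/|Q|)^2\le[\mu]_{A_2}\,\mu(E)/\mu(Q)$ for $E\subset Q$. The uncentred Hardy–Littlewood operator $M$ over cubes is bounded on $L^2_\mu$ and on $L^2_{1/\mu}$. The maximal operator $M_\mu$ of the measure $\mu$ is bounded on $L^p_\mu$ for $p>1$.

**(F2) Interior theory** [FKS]; see also [DFM] for non-symmetric matrices. Poincaré's inequality
$$\|z-(z)_W\|_{L^2_\mu(W)}\lesssim\ell(W)\|\nabla z\|_{L^2_\mu(W)}$$
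holds for $z\in H(W)$. Solutions in $W$ satisfy Caccioppoli's inequality
$$\|\nabla z\|_{\frac12W}^2\lesssim\ell(W)^{-2}(\mu|z-c|^2)_W\qquad(c\in\mathbb R),$$
and nonnegative solutions satisfy Harnack's inequality. For each $f\in H(W)$ there is a unique solution $z\in f+H_0(W)$, called the *$A$-replacement* of $f$. It satisfies
$$\|\nabla z\|_W\lesssim\|\nabla f\|_W,\qquad(\nabla z)_W=(\nabla f)_W,\qquad\inf_W f\le z\le\sup_W f .$$
The same statements hold for $A^T$.

**(F3) Elliptic measure** [DFM, Theorems 1.6 and 1.9]. For $\varphi\in C_c(\mathbb R^n)$ there is a unique bounded solution in $\mathbb R^d_+$ that extends continuously to the boundary with values $\varphi$. It equals $\int\varphi\,d\omega^X$, where $\omega^X$ is a probability measure. Uniqueness follows from the boundary Hölder estimate on large balls. In particular, this is the measure used in [HLM].

**(F4) Green function** [CFMS, FJK]; in this generality [DFM, Theorem 1.13]. The Green function $G^X$ with pole $X$ is a positive adjoint solution in $\mathbb R^d_+\setminus\{X\}$. There is a dimensional constant $C_n$ such that
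$$G^X\approx\ell(Q)\,\frac{\omega^X(Q)}{\mu(Q)}\quad\text{on }W_Q,\qquad\text{if }\operatorname{dist}(X,Q)\ge C_n\ell(Q).$$
The version for cubes follows from the one for balls by Harnack's inequality and doubling.

The hypotheses of [DFM] hold here with interior measure $\mu\,dx\,dt$ and boundary measure $\mu\,dx$; see [CY, Section 1.3]. None of (F1)–(F4) requires $A$ to be independent of $t$.

## 3. The effective flux of a cube

Let $\mathcal S(W)$ be the space of gradients of solutions in $H(W)$. By Poincaré's inequality it is a Hilbert space under $\langle\cdot,\cdot\rangle_W$. For $\xi=(s,q)\in\mathbb R\times\mathbb R^d$, define $r^\xi_W\in\mathcal S(W)$ by the Riesz representation theorem:
$$\langle r_W^\xi,F\rangle_W=\big((sA^Te-q)\cdot F\big)_W\qquad\text{for all }F\in\mathcal S(W). \tag{3.1}$$
Define the nonnegative quadratic forms
$$J_W(\xi)=\|r_W^\xi\|_W^2,\qquad \Gamma_W(s,q)=m_W^{-1}J_W(s,m_Wq).$$
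We identify quadratic forms with symmetric matrices and use the Hilbert–Schmidt norm.

The form $\Gamma_W$ is unchanged if we translate or dilate coordinates, or multiply $A$ and $\mu$ by the same constant. We may therefore normalize $\ell(W)=m_W=1$ when convenient.

**Lemma 1.** We have $|\Gamma_W|\lesssim1$. The function $\Gamma_W(1,\cdot)$ has a unique minimizer $q_W$; denote its minimum by $\varepsilon_W^2$, with $\varepsilon_W\ge0$. Then, for all cubes $W,W'$,
$$\varepsilon_W+|q_W|\lesssim1,\qquad |q_W-q_{W'}|\lesssim|\Gamma_W-\Gamma_{W'}|, \tag{3.2}$$
$$\big|\big((A^Te-m_Wq_W)\cdot F\big)_W\big|\le\varepsilon_Wm_W^{1/2}\|F\|_W\qquad(F\in\mathcal S(W)), \tag{3.3}$$
and, for some constant $c_0>0$,
$$q_W\cdot e\ge c_0-C\varepsilon_W. \tag{3.4}$$

Thus, when tested against gradients of solutions, the flux $A^Te$ acts like the constant vector $m_Wq_W$, with relative error $\varepsilon_W$.

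*Proof.* Normalize $m_W=1$. The bound $|\Gamma_W|\lesssim 1$ follows from (2.1).

Let $F$ be the gradient of the $A$-replacement of $X\mapsto q\cdot X$. Then $(F)_W=q$ and $\|F\|_W\lesssim|q|$. Inserting $F$ in (3.1) gives $\Gamma_W(0,q)\gtrsim|q|^2$. So the lower right $d\times d$ block $\Gamma^{qq}_W$ has a uniformly bounded inverse, and $q_W=-(\Gamma_W^{qq})^{-1}\Gamma_W^{qs}$. This gives (3.2). Estimate (3.3) follows from (3.1) and Cauchy–Schwarz.

Finally, let $z$ be the $A$-replacement of $t$, and let $F=\nabla z$. Since $(F)_W=e$, we have $c_0\le\|F\|_W^2\le C$ by (2.1) and (F2). Testing the equation with $z-t$ gives $(A^Te\cdot F)_W=\|F\|_W^2$. Now (3.3) gives $\big|\|F\|_W^2-q_W\cdot e\big|\lesssim\varepsilon_W$, which implies (3.4). ∎

For an integer $N\ge2$, divide $W$ into $N^d$ equal subcubes $V$, and write $\operatorname{avg}$ for the average over them.

**Lemma 2 (telescoping).** For each $N$ there is a constant $B_N$ such that the bounded function
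$$\Phi_N(W)=|I+\Gamma_W|^2-B_N\log\big(m_W\,(\mu^{-1})_W\big)$$
satisfies
$$\sigma_N(W)^2:=\operatorname{avg}\Phi_N(V)-\Phi_N(W)\ge0 .$$
Moreover, under the normalization $m_W=1$, for every subcube $V$ and every $|\xi|\le1$,
$$|m_V-1|+|\Gamma_V-\Gamma_W|+|J_V-J_W|+\|r_V^\xi-r_W^\xi\|_V\le C_N\,\sigma_N(W). \tag{3.5}$$

*Proof.* The logarithm lies in $[0,\log[\mu]_{A_2}]$, so $\Phi_N$ is bounded. It has the same invariances as $\Gamma_W$, so we may assume $m_W=1$. Then $J_W=\Gamma_W$ and $\operatorname{avg}m_V=1$. In this proof constants may depend on $N$. In particular, $m_V\approx1$ by doubling.

Solutions in $W$ restrict to solutions in $V$. Hence (3.1) gives $\operatorname{avg}\langle r_V^\xi,r_W^\xi\rangle_V=J_W(\xi)$. Therefore the form $D=\operatorname{avg}J_V-J_W$ satisfies
$$D(\xi)=\operatorname{avg}\|r_V^\xi-r_W^\xi\|_V^2\ge0. \tag{3.6}$$

Put $a^2=\operatorname{avg}|m_V-1|^2$ and $b^2=\operatorname{avg}|\Gamma_V-\Gamma_W|^2$. Each entry of $J_V$ is $m_V^j$ times the same entry of $\Gamma_V$, where $j\in\{-1,0,1\}$ depends only on the position of the entry. So that entry of $J_V-\Gamma_V$ equals the corresponding entry of
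$$(m_V^j-1)(\Gamma_V-\Gamma_W)+(m_V^j-1)\Gamma_W .$$
Since $\operatorname{avg}(m_V^j-1)=O(a^2)$, we obtain
$$\operatorname{avg}\Gamma_V-\Gamma_W=D+O(ab+a^2).$$
Expanding the square and using $\operatorname{tr}(\Gamma_WD)\ge0$, we find
$$\begin{aligned}\operatorname{avg}|I+\Gamma_V|^2-|I+\Gamma_W|^2&=b^2+2\operatorname{tr}\big[(I+\Gamma_W)(\operatorname{avg}\Gamma_V-\Gamma_W)\big]\\&\ge\tfrac12b^2+2\operatorname{tr}D-Ca^2 .\end{aligned}$$
Jensen's inequality for the means of $\mu^{-1}$, followed by the strict concavity of the logarithm, gives
$$\log\big(m_W(\mu^{-1})_W\big)-\operatorname{avg}\log\big(m_V(\mu^{-1})_V\big)\ge-\operatorname{avg}\log m_V\ge ca^2 .$$
For large $B_N$ we conclude that $\sigma_N(W)^2\ge a^2+\frac12b^2+2\operatorname{tr}D$. Together with (3.6) and $|J_V-\Gamma_V|\lesssim|m_V-1|$, this proves (3.5). ∎

**Lemma 3 (decay).** There is a constant $N=2^\nu\ge4$ such that, for every cube $W$,
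$$\operatorname*{avg}_{V\subset\frac12W}\varepsilon_V^2\le\tfrac12\varepsilon_W^2+C\sigma_N(W)^2 .$$

*Proof.* Normalize $\ell(W)=m_W=1$.

*Step 1.* We choose $N$ so that every $F=\nabla z\in\mathcal S(W)$ satisfies
$$\|F\|_{\frac12W}\le\tfrac12\|F\|_W+C\max_V|(F)_V| . \tag{3.7}$$
Let $h$ be a small negative power of $2$, and let $N=h^{-d-2}$. Divide $W$ also into cubes $U$ of side $h$. For adjacent cubes $U$ and $U'=U+he_i$, the fundamental theorem of calculus gives
$$(z)_{U'}-(z)_U=h^{-d}\int_{U\cup U'}T\,\partial_iz,\qquad T(X)=|\{s\in(0,h):X-se_i\in U\}| .$$
On $U\cup U'$ the tent function $T$ is $1$-Lipschitz, and $0\le T\le h$. Replacing $T$ on each $V$ by its value at the centre of $V$, we get
$$|(z)_{U'}-(z)_U|\le2h\max_V|(F)_V|+h^{-d}N^{-1}\int_W|F| .$$

Any two of the cubes $U$ are joined by at most $d/h$ such steps. By (2.1), the means $(z)_U$ therefore differ from one constant $c$ by at most $C\max_V|(F)_V|+Ch\|F\|_W$. Poincaré's inequality on each $U$ then gives
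$$\|z-c\|_{L^2_\mu(W)}\le Ch\|F\|_W+C\max_V|(F)_V|,$$
with $C$ independent of $h$. For small $h$, Caccioppoli's inequality gives (3.7). This fixes $N$.

*Step 2.* Take $\xi=(1,q_W)$ and $F=r_W^\xi$, so that $\|F\|_W=\varepsilon_W$. Write $\sigma=\sigma_N(W)$. By (3.1),
$$q\cdot(r_V^\xi)_V=-\langle r_V^{(0,q)},r_V^\xi\rangle_V\qquad(q\in\mathbb R^d).$$
Thus $-(r_V^\xi)_V$ consists of the last $d$ components of the matrix product $J_V\xi$. The last $d$ components of $J_W\xi$ vanish, because $q_W$ is the minimizer.

Hence (3.5) gives $|(r_V^\xi)_V|\lesssim\sigma$. It also gives $\|F-r_V^\xi\|_V\lesssim\sigma$, so $|(F)_V|\lesssim\sigma$ by (2.1). By (3.7),
$$\|F\|_{\frac12W}\le\tfrac12\varepsilon_W+C\sigma .$$

By the definition of $\varepsilon_V$ as a minimum, $m_V^{1/2}\varepsilon_V\le\|r_V^\xi\|_V$. Since $\varepsilon_V\lesssim1$ and $|m_V-1|\lesssim\sigma$, it follows that $\varepsilon_V\le\|F\|_V+C\sigma$. Therefore
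$$\Big(\operatorname*{avg}_{V\subset\frac12W}\varepsilon_V^2\Big)^{1/2}\le\|F\|_{\frac12W}+C\sigma\le\tfrac12\varepsilon_W+C\sigma .$$
Squaring proves the lemma. ∎

## 4. Summing over Whitney cubes

Because $A$ is independent of $t$, all the quantities $m,\Gamma,\varepsilon,\Phi,\sigma$ depend only on the projection of the cube to $\mathbb R^n$. This is our only use of the $t$-independence of $A$. We write $m_Q=m_{W_Q}$, and similarly for the other quantities.

Fix an integer $L\ge2$. **All constants below are independent of $L$.** Let $K=[-3,3)^n$. Given a translate $\mathcal D$ of the standard dyadic grid, let
$$\mathcal W=\{W_Q:\ Q\in\mathcal D,\ Q\subset K,\ 2^{-L}\le\ell(Q)\le1\}.$$
Call two cubes of $\mathcal W$ *neighbours* if their closures meet. Their sides then differ by a factor of at most $2$. Put
$$\rho(W,W')=|\Gamma_W-\Gamma_{W'}|+\Big|\log\frac{m_W}{m_{W'}}\Big|,\qquad \delta_W=\varepsilon_W+\max_{W'\text{ neighbour of }W}\rho(W,W').$$
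By Lemma 1 and doubling, $\delta_W\lesssim1$.

**Proposition 4.** The translate $\mathcal D$ can be chosen so that
$$\sum_{W\in\mathcal W}\delta_W^2\,\ell(W)^n\lesssim1 .$$

*Proof.* Let $N=2^\nu$ be as in Lemma 3, let $\tau=2^{-L}/N$, and let $Y=\tau\mathbb Z^n\cap K$. For a bounded function $\phi$ of cubes, put
$$\mathbb E_k\phi=\operatorname*{avg}_{y\in Y}\phi\big(y+[0,2^{-k})^n\big).$$
Shifting $Y$ by $v\in\tau\mathbb Z^n$ changes a fraction $O(|v|)$ of its points. So if $P\subset[-4,5)^n$ is a cube of side $2^{-j}$ with corner in $N^{-1}\mathbb Z^n$, then for $0\le k\le L$,
$$\operatorname*{avg}_{y\in Y}\phi(y+2^{-k}P)=\mathbb E_{k+j}\phi+O(2^{-k}\sup|\phi|). \tag{4.1}$$

Applying (4.1) to the definition of $\sigma_N$ and to Lemma 3 gives
$$\mathbb E_k\sigma_N^2=\mathbb E_{k+\nu}\Phi_N-\mathbb E_k\Phi_N+O(2^{-k}),$$
$$\mathbb E_{k+\nu}\varepsilon^2\le\tfrac12\mathbb E_k\varepsilon^2+C\,\mathbb E_k\sigma_N^2+C2^{-k}.$$
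Sum over $0\le k\le L$. The first relation telescopes, and so does its analogue for $\sigma_2$. In the second we absorb the term with the factor $\frac12$, using $\varepsilon\lesssim1$ for the first $\nu$ scales. The result is
$$\sum_{k=0}^L\mathbb E_k(\varepsilon^2+\sigma_2^2)\lesssim1. \tag{4.2}$$

Next, $\rho$ satisfies the triangle inequality. By (3.5), $\rho(P,P')\lesssim\sigma_2(P)$ whenever $P'$ is one of the $2^n$ children of a cube $P$. Two touching cubes of $\mathcal D$ of equal size are children of a common cube, which need not belong to $\mathcal D$. If their sizes differ by a factor of $2$, we first replace the smaller one by its parent in $\mathcal D$. Hence, for $Q=y+[0,2^{-k})^n$ with $W_Q\in\mathcal W$,
$$\delta_{W_Q}^2\lesssim\varepsilon_Q^2+\sum_P\sigma_2(y+2^{-k}P)^2=:\phi(Q).$$
Here $P$ runs over the cubes in $[-4,5)^n$ with integer corner and side $1$, $2$ or $4$. By (4.1), (4.2) and the boundedness of $\sigma_2$, we have $\sum_{k=0}^L\mathbb E_k\phi\lesssim1$.

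Now translate the standard grid by a uniformly chosen point of $\tau\mathbb Z^n\cap[0,1)^n$. A given $y\in Y$ is the corner of a grid cube of side $2^{-k}$ with probability $(2^k\tau)^n$. So the mean of $\sum_{W_Q\in\mathcal W}\phi(Q)|Q|$ is at most $6^n\sum_{k=0}^L\mathbb E_k\phi\lesssim1$. Choose a translate for which the sum does not exceed its mean. ∎

## 5. An approximate adjoint solution

Fix the grid given by Proposition 4. Let $\Omega$ be the interior of $\bigcup_{W\in\mathcal W}\overline W$.

Choose a cutoff $\psi(x,t)=\chi(x)\kappa(t)\in C_c^\infty(\Omega)$ as follows. The function $\chi\in C_c^\infty((-1,2)^n)$ is fixed, with $0\le\chi\le1$ and $\chi=1$ on $[0,1]^n$. The function $\kappa\in C_c^\infty((2^{-L},2))$ increases to $1$ on $(2^{-L},2^{1-L})$, equals $1$ on $[2^{1-L},1]$, decreases on $(1,2)$, and satisfies $|\kappa'|\lesssim1/t$.

The bottom layer of $\mathcal W$ has volume $O(2^{-L})$, and there $|\nabla\psi|\lesssim2^L$. Elsewhere $|\nabla\psi|\lesssim1$. Hence
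$$\sum_{W\in\mathcal W}|W|\sup_W|\nabla\psi|\lesssim1. \tag{5.1}$$
In particular, $\int|v||\nabla\psi|\lesssim1$ whenever $(|v|)_W\lesssim1$ for all $W\in\mathcal W$.

**Proposition 5.** There is $w\in H(\Omega)$ such that, for every $W\in\mathcal W$,
$$w\approx\ell(W)/m_W\ \text{ on }W,\qquad\|\nabla w\|_W\lesssim m_W^{-1/2}, \tag{5.2}$$
and such that the following holds. Put $\mathcal E(f)=\int\psi\,w\,A\nabla f\cdot\nabla f$. If $f\in H(\Omega)$ satisfies
$$\ell(W)\|\nabla f\|_W\lesssim m_W^{1/2}\qquad\text{for all }W\in\mathcal W, \tag{5.3}$$
then
$$\Big|\int\psi\,A^T\nabla w\cdot\nabla f+\int f\,\partial_t\psi\Big|\lesssim1+\mathcal E(f)^{1/2}. \tag{5.4}$$

*Proof. Step 1: construction.* Let $\gamma_W=\max(q_W\cdot e,c_0)$. By Lemma 1, $\gamma_W\approx1$ and $|\gamma_W-q_W\cdot e|\lesssim\varepsilon_W$. Let $\alpha_W=1/(\gamma_Wm_W)$, and let $\beta_W\in\mathbb R^n$ be the horizontal part of $q_W/\gamma_W$. Then
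$$\alpha_Wm_Wq_W=(\beta_W,1)+O(\varepsilon_W).$$
For neighbours $W,W'$, (3.2) gives
$$m_W|\alpha_W-\alpha_{W'}|+|\beta_W-\beta_{W'}|\lesssim\delta_W .$$

Take a smooth nonnegative partition of unity $\{\zeta_W\}_{W\in\mathcal W}$ near $\overline\Omega$, with $\zeta_W$ supported in $\frac98W$ and $|\nabla\zeta_W|\lesssim1/\ell(W)$. Put $\alpha=\sum\alpha_W\zeta_W$ and $\beta=\sum\beta_W\zeta_W$. Only neighbours of $W$ contribute on $W$. So on $W$ we have $\alpha\approx1/m_W$, $|\beta|\lesssim1$, and
$$m_W\big(|\alpha-\alpha_W|+t|\nabla\alpha|\big)+|\beta-\beta_W|+t|\nabla\beta|\lesssim\delta_W .$$

Define
$$w_0=t\alpha,\qquad g=e+\big(\partial_t(t\beta),\,-\operatorname{div}_x(t\beta)\big).$$
The field $g$ is smooth, bounded and divergence free. On $W$,
$$\nabla w_0=\alpha_We+O(\delta_W/m_W),\qquad g=\alpha_Wm_Wq_W+O(\delta_W). \tag{5.5}$$

On each $W\in\mathcal W$, let $w$ be the $A^T$-replacement of $w_0$. Then $w-w_0$ is a finite sum of functions in the spaces $H_0(W)$, so $w\in H(\Omega)$. The bounds (5.2) follow from (F2).

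*Step 2: one cube.* Let $z$ be the $A$-replacement of $f$ in $W$. Then
$$\int_W(A^T\nabla w-g)\cdot\nabla f=\int_W(A^T\nabla w-g)\cdot\nabla z=\int_W(A^T\nabla w_0-g)\cdot\nabla z .$$
The first equality holds because $A^T\nabla w-g$ is divergence free in $W$ and $f-z\in H_0(W)$. The second holds because $z$ is a solution and $w-w_0\in H_0(W)$.

Insert (5.5) in the last integral. The main term is bounded by (3.3) multiplied by $\alpha_W$, and the errors are bounded by (2.1). This gives
$$\big|\big((A^T\nabla w-g)\cdot\nabla f\big)_W\big|\lesssim\delta_W\,m_W^{-1/2}\|\nabla f\|_W. \tag{5.6}$$

*Step 3: summation.* By (2.1), (5.2) and (5.3), the function $|A^T\nabla w-g||\nabla f|$ has mean $O(1/\ell(W))$ on $W$. So by (5.1), replacing $\psi$ on each $W$ by $\psi_W=\inf_W\psi$ changes $\int\psi(A^T\nabla w-g)\cdot\nabla f$ by $O(1)$. Then (5.6) and Cauchy–Schwarz give
$$\begin{aligned}\Big|\int\psi(A^T\nabla w-g)\cdot\nabla f\Big|&\lesssim1+\Big(\sum_W\delta_W^2\ell(W)^n\Big)^{1/2}\Big(\sum_W\psi_W^2\frac{\ell(W)}{m_W}|W|\,\|\nabla f\|_W^2\Big)^{1/2}\\&\lesssim1+\mathcal E(f)^{1/2}.\end{aligned}$$
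The last line uses Proposition 4, (5.2) and $\psi_W^2\le\psi$.

It remains to replace $g$ by $e$. Integration by parts gives
$$\int\psi\,(g-e)\cdot\nabla f=\int t\beta\cdot(\partial_tf\,\nabla_x\psi-\partial_t\psi\,\nabla_xf).$$
Indeed, for smooth $f$ the mixed second derivatives cancel, and the general case follows by density. The right side is $O(1)$ by (5.1), because $(t|\nabla f|)_W\lesssim1$ by (2.1) and (5.3). Since $\int\psi\,e\cdot\nabla f=-\int f\,\partial_t\psi$, this proves (5.4). ∎

By doubling, (5.2) has the following consequence, which does not refer to the grid:
$$w(x,t)\approx t/m_R\quad\text{on }\Omega,\qquad\text{for any cube }R\ni x\text{ with }t/2\le\ell(R)\le2t. \tag{5.7}$$

## 6. Proof of the Theorem

### Part (a)

Let $C_0$ be a sufficiently large dimensional constant. We prove that
$$\omega^X(E)\lesssim\Big(\frac{\mu(E)}{\mu(Q)}\Big)^\theta\omega^X(Q)\qquad\text{for Borel }E\subset Q,\text{ if }\operatorname{dist}(X,Q)\ge C_0\ell(Q). \tag{6.1}$$
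This implies (a). Indeed, $X=(x_{Q_0},C_0\ell(Q_0))$ satisfies the distance condition for every $Q\subset Q_0$, and $\omega^X\approx\omega^{X_{Q_0}}$ by Harnack's inequality.

*Step 1: a logarithmic bound.* Translate and dilate so that $Q=[0,1)^n$. Put
$$\omega=\omega^X/\omega^X(Q),\qquad G=G^X/\omega^X(Q),\qquad f=\log(w/G).$$
Since $C_0$ is large, the pole is far from $\Omega$. Caccioppoli's and Harnack's inequalities give
$$\ell(W)\|\nabla\log G\|_W\lesssim m_W^{1/2}\qquad(W\in\mathcal W). \tag{6.2}$$
By (5.2), $\log w$ obeys the same bound. So $f$ satisfies (5.3).

Since $w\nabla f=\nabla w-(w/G)\nabla G$ and $(w/G)\nabla f=\nabla(w/G)$, we have the pointwise identity
$$w\,A\nabla f\cdot\nabla f=A^T\nabla w\cdot\nabla f-A^T\nabla G\cdot\nabla(w/G).$$
Multiply by $\psi$, integrate, and test the equation for $G$ with $\psi w/G$. This gives
$$\mathcal E(f)=\int\psi\,A^T\nabla w\cdot\nabla f+\int w\,A^T\nabla\log G\cdot\nabla\psi .$$
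By (2.1), (5.2) and (6.2), $(w|A^T\nabla\log G|)_W\lesssim1$. So the last integral is $O(1)$ by (5.1). Now (5.4) gives
$$\int f\,\partial_t\psi\le C+C\mathcal E(f)^{1/2}-\mathcal E(f)\le C'. \tag{6.3}$$

By (F4) and (5.7), for each standard dyadic cube $R\subset K$ with $2^{-L}\le\ell(R)\le1$,
$$f=\log\frac{|R|}{\omega(R)}+O(1)\qquad\text{on }W_R\cap\Omega .$$
For the unit cubes $R\subset K$, (F4), Harnack's inequality and the doubling of $\mu$ give $\omega(R)\approx\omega(Q)=1$. Hence $\omega(K)\lesssim1$, and the top layer $1<t<2$ contributes $O(1)$ to (6.3).

The only other contribution comes from the bottom layer, where $\kappa'\ge0$ has integral $1$. Let $k_L=\omega(R)/|R|$ on each standard dyadic cube $R$ of side $2^{-L}$. Then (6.3) says that $\int\chi\log(1/k_L)\,dx\le C$. Also $\int\chi\log^+k_L\,dx\le\int\chi k_L\,dx\le\omega(K)\lesssim1$. Therefore
$$\int_Q\log^+(1/k_L)\,dx\le C_1\qquad\text{for every }L\ge2. \tag{6.4}$$

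Let $E$ be a finite union of dyadic subcubes of $Q$ with $|E|\le\frac12$. For large $L$, the set $Q\setminus E$ is a union of dyadic cubes of side $2^{-L}$. Jensen's inequality and (6.4) give
$$\log\frac{|Q\setminus E|}{\omega(Q\setminus E)}\le\frac1{|Q\setminus E|}\int_{Q\setminus E}\log\frac1{k_L}\le2C_1 .$$
Undoing the normalization, with $c=\frac12\exp(-2C_1)$, we have shown for such finite unions that
$$|E|\le\tfrac12|Q|\quad\Longrightarrow\quad\omega^X(E)\le(1-c)\,\omega^X(Q). \tag{6.5}$$

*Step 2: iteration.* We use the classical argument of Coifman and Fefferman [CF]. The distance condition passes to subcubes of $Q$, so (6.5) holds in each of them.

Let $E$ be a finite union of dyadic subcubes of $Q$ with $|E|\le2^{-n-1}|Q|$. Let $E'$ be the union of the maximal dyadic subcubes $R$ with $|E\cap R|>2^{-n-1}|R|$. Then $E'$ is again a finite union, $E\subset E'$, and $|E'|\le2^{n+1}|E|$. Maximality gives $|E\cap R|\le\frac12|R|$ for each such $R$. So (6.5) gives $\omega^X(E)\le(1-c)\omega^X(E')$.

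If $|E|\le2^{-(n+1)j}|Q|$, we can repeat this $j$ times. Thus, for some $\theta\in(0,1)$,
$$\omega^X(E)\lesssim(|E|/|Q|)^{2\theta}\,\omega^X(Q).$$
This extends to relatively open subsets of $Q$ by monotone convergence. It then extends to Borel sets by the outer regularity of Lebesgue measure. Now (F1) gives (6.1). Every sufficiently small cube satisfies the distance condition, so $\omega^X$ vanishes on Lebesgue null sets. ∎

### Part (b)

Fix $r$ with $1/\theta<r<p$. Here constants may depend on $r$ and $p$.

Let $X$ and $Q$ be as in (6.1), and put $a_Q=\big(\mu(Q)^{-1}\int_Q|\varphi|^r\,d\mu\big)^{1/r}$. By Chebyshev's inequality and (6.1),
$$\int_Q|\varphi|\,d\omega^X\lesssim\omega^X(Q)\int_0^\infty\min\{1,(a_Q/s)^{r\theta}\}\,ds\lesssim a_Q\,\omega^X(Q).$$

Now let $X=(y,t)$ and $|x-y|<t$. The maximal dyadic cubes with $\operatorname{dist}(X,Q)\ge C_0\ell(Q)$ partition $\mathbb R^n$. By maximality they satisfy $t\le\operatorname{dist}(X,Q)\lesssim\ell(Q)$, so $Q\subset B(x,C\ell(Q))$. By doubling, $a_Q\lesssim M_\mu(|\varphi|^r)(x)^{1/r}$. Summing over the partition and using $\omega^X(\mathbb R^n)=1$, we get
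$$\int|\varphi|\,d\omega^X\lesssim M_\mu(|\varphi|^r)(x)^{1/r}.$$
By (F1), $u_\varphi(X)=\int\varphi\,d\omega^X$ is therefore defined everywhere, and
$$\|N_*u_\varphi\|_{L^p_\mu}\lesssim\|\varphi\|_{L^p_\mu},\qquad|u_\varphi(y,t)|\lesssim\mu(B(y,t))^{-1/p}\|\varphi\|_{L^p_\mu}.$$

Take $\varphi_j\in C_c(\mathbb R^n)$ with $\varphi_j\to\varphi$ in $L^p_\mu$. Then $u_{\varphi_j}\to u_\varphi$ locally uniformly, so $u_\varphi$ is a solution by Caccioppoli's inequality. By (F3),
$$\limsup_{t\to0,\ |y-x|<t}|u_\varphi(y,t)-\varphi(x)|\le N_*u_{\varphi-\varphi_j}(x)+|\varphi-\varphi_j|(x).$$
The right side tends to $0$ in $L^p_\mu$, so the left side vanishes almost everywhere. Convergence of $u_\varphi(\cdot,t)$ in $L^p_\mu$ follows by dominated convergence. ∎

### Part (c)

Assume $|u|\le1$ and put $f=u^2/2$. By Caccioppoli's inequality, $f$ satisfies (5.3). Also $\mathcal E(f)\le\mathcal E(u)<\infty$. Testing the equation for $u$ with $\psi wu$ gives
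$$\mathcal E(u)=-\int\psi\,A^T\nabla w\cdot\nabla f-\int w\,A\nabla f\cdot\nabla\psi .$$
Both the last integral and $\int f\,\partial_t\psi$ are $O(1)$ by (5.1), since $(w|A\nabla f|)_W\lesssim1$ and $|f|\le1$. So (5.4) gives $\mathcal E(u)\lesssim1+\mathcal E(u)^{1/2}$, and hence $\mathcal E(u)\lesssim1$.

For a cube $R\subset\mathbb R^n$, put
$$c_R=\frac1{m_R}\int_{\ell(R)/2}^{\ell(R)}\!\int_R|\nabla u|^2\,t\,d\mu\,dt .$$
Insert (5.7) in the bound $\mathcal E(u)\lesssim1$ and let $L\to\infty$. We obtain
$$\sum_{R\subset Q}c_R\lesssim|Q|, \tag{6.6}$$
where the sum is over the dyadic subcubes of $Q$. This holds first for $Q=[0,1)^n$, and then for every cube $Q$ by translation and dilation.

It remains to insert the weight. For $s>0$, apply (6.6) to the maximal dyadic subcubes of $Q$ with $m_R>s$. This gives
$$\sum_{R\subset Q,\ m_R>s}c_R\lesssim\big|\{x\in Q:M(\mu1_Q)(x)>s\}\big| .$$
Integrating in $s$, and using Cauchy–Schwarz and (F1), we conclude that
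$$\int_0^{\ell(Q)}\!\!\int_Q|\nabla u|^2t\,d\mu\,dt=\sum_{R\subset Q}m_Rc_R\lesssim\int_QM(\mu1_Q)\le\mu(Q)^{1/2}\|M(\mu1_Q)\|_{L^2_{1/\mu}}\lesssim\mu(Q).$$
This completes the proof of the Theorem. ∎
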